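# Exact vacuum conservation amplitude of an accelerated mirror in two-dimensional space-time and its relation to that of a charge in four-dimensional space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The action change $\Delta W$ of a two-sided mirror accelerated in $1+1$ space is studied to all orders in pair creation. The mirror has reflection coefficient $R$, and the mass $\mu$ of the scalar or spinor field removes the infrared divergence. It is shown that as $\mu\to0$ the real part of $\Delta W$ depends on the trajectory only through the relative rapidity $\theta$ of its ends. This real part and the coefficient of the infrared logarithm are found explicitly. For the ideal Bose mirror $\operatorname{Re}\Delta W=\pi\theta^2/[24(\pi^2+\theta^2)]$, which differs from the result for a charge in $3+1$ space whatever the value of the charge. The dispersion relations in $\mu$ remain exact for the Bose mirror. For a mirror reflecting $n\to\infty$ field components with $nR=e^2$, the whole action equals that of a charge $e$, averaged over the mass of its quanta with a universal weight. This holds for every $e$ and at finite $\mu$.

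## 1. INTRODUCTION

The spectra of Bose and Fermi pairs created by a mirror in $1+1$ space coincide with the spectra of photons and scalar quanta emitted in $3+1$ space by charges on the same trajectory [1,2]. Ritus [3] carried this symmetry over to the vacuum amplitudes $\exp(i\Delta W)$. For electric and scalar charges

$$\Delta W_{1,0}(\mu)=\frac{e^2}{2}\iint d\tau\,d\tau'\,\{\dot x_\alpha\dot x'^\alpha,\,1\}\,\Delta_f(z,\mu)\Big|_0^F,\qquad \Delta_f=\frac{\mu}{4\pi^2s}K_1(i\mu s).\tag{1}$$

Here $s$ is the interval between two points of the trajectory, and $|_0^F$ means that the value for uniform motion is subtracted. Ritus assigned the same expressions with $e^2=1$ to the Bose and Fermi mirrors. When $\mu$ is small compared with the characteristic acceleration $\kappa$, they become

$$\Delta W=\pi a+i\Big[a\ln\frac{\kappa^2}{\mu^2}+b\Big]+o(1),\tag{2}$$

$$a^B=\frac{\theta\coth\theta-1}{8\pi^2},\qquad a^F=\frac{1}{8\pi^2}\Big(1-\frac{\theta}{\sinh\theta}\Big).\tag{3}$$

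Two steps limit this result. First, the exact quantity $2\operatorname{Im}\Delta W=\pm\operatorname{tr}\ln(1\pm\beta^+\beta)$ is replaced by $\operatorname{tr}\beta^+\beta$, where $\alpha,\beta$ are the Bogolyubov coefficients. Second, the real part is supplied by continuing the resulting kernel, and is not computed in the two-dimensional theory. Ref. 3 leaves open the real part of the exact action, which DeWitt [4] writes as $\pm i\operatorname{tr}\ln\alpha$. Later studies of the symmetry keep the one-pair approximation, examine $\operatorname{tr}\alpha$, or deal with mean spectra [5,6].

Several related results are known. Mirror actions have been written as determinants on the world line and expanded in the displacement [7]. For massless fields, vacuum matrix elements of smooth maps of the circle are given by conformal welding [8], but the map defined by a trajectory with $\theta\ne0$ is not smooth at infinity. Closest to our problem is the logarithm produced by a sharp corner of a perfectly reflecting Euclidean boundary [9]. Its coefficient has been studied as a cusp anomalous dimension and continued to boost angles [10]. Static permeable wedges were treated in Ref. 11.

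In this work we show that the exact action on an arbitrary smooth trajectory, subject to condition (7) below, has the form (2) with a real constant $b$ and with $a$ equal to

$$a_R^B=\frac1{4\pi}\int_0^\infty d\nu\,\ln\Big(1+R\,\frac{\sin^2\nu\theta}{\sinh^2\pi\nu}\Big),\qquad a_R^F=-\frac1{4\pi}\int_0^\infty d\nu\,\ln\Big(1-R\,\frac{\sin^2\nu\theta}{\cosh^2\pi\nu}\Big).\tag{4}$$

The proof covers $0<R\le1$ for bosons and $0<R<1$ for fermions. The limit is uniform in each closed sector of the half-plane $\operatorname{Im}\mu<0$, so Feynman's imaginary addition to the mass is removed last. For bosons the limit also holds on the real axis, after smooth averaging over an arbitrarily narrow fixed interval of $\ln\mu$. In particular, for the ideal mirror

$$\operatorname{Re}\Delta W^B=\frac{\pi}{24}\,\frac{\theta^2}{\pi^2+\theta^2}.\tag{5}$$

The function in (5) is known as the exponent of a sharp cusp [9,10]. To our knowledge, it has not been shown before to fix the entire phase on a smooth trajectory, and the phase for $R<1$ is also new.

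We also find a limit in which the symmetry with the charge is exact. For $n$ field components and $\operatorname{Im}\mu<0$,

$$\lim_{n\to\infty}\,n\,\Delta W^{B,F}(\mu)\Big|_{R=e^2/n}=\int_0^\infty\frac{dy}{\cosh^2y}\,\Delta W_{1,0}(2\mu\cosh y).\tag{6}$$

Section 2 gives the exact proper-time representation and two inequalities for its kernels. Section 3 estimates the contributions of different proper-time scales. Section 4 derives the form (2) and the dispersion relations. The coefficients (4) are calculated in Sec. 5, and (6) is derived in Sec. 6. The last section discusses the physical consequences.

## 2. EXACT PROPER-TIME REPRESENTATION OF THE ACTION CHANGE

Let $u=t-x$ and $v=t+x$, and let $\eta(\tau)$ be the rapidity of the mirror, so that $\dot u=e^{-\eta}$ and $\dot v=e^{\eta}$. We assume that for some $\delta>0$

$$\Big|\frac{d^j\eta}{d\tau^j}\Big|\le C_j\,\kappa^j(1+\kappa|\tau|)^{-j-\delta},\qquad j=1,2,\dots\tag{7}$$

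The constants $C_j$ need not be small. The quasihyperbolic trajectory of Ref. 3 satisfies (7), as does every smooth trajectory accelerated for a finite time. We may take $\delta\le1/3$, $x^\alpha(0)=0$ and $\eta(\pm\infty)=\pm\theta/2$. Put $\eta_*=\sup|\eta|$.

We write $\Delta\tau=\tau-\tau'$, and similarly $\Delta u$ and $\Delta v$. Then $s=\sqrt{\Delta u\,\Delta v}\ge|\Delta\tau|$. We also use

$$k=i\mu=|k|e^{i\phi},\quad|\phi|<\pi/2,\qquad\Phi(z)=zK_1(z).$$

**Bose mirror.** Let a complex field of mass $\mu$ have the scale-invariant interaction (cf. Ref. 12)

$$S_{\rm int}=g\int d\tau\,\varphi^*\,i\frac{d\varphi}{d\tau},\qquad R=\frac{g^2}{4+g^2}.\tag{8}$$

Matching a massless wave on the resting mirror gives the reflection amplitude $-1/(1+2i/g)$ at all positive frequencies, and hence this $R$. On the trajectory the causal propagator is $i\mathcal K$, with $\mathcal K$ given below. The Gaussian integral over $\varphi$ equals $1/\det(1+g\partial_\tau\mathcal K)$. Apart from a factor independent of the trajectory, the operator in this determinant is

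$$A^B=\mathcal K+\frac1g\,\partial_\tau^{-1},\qquad\mathcal K(\tau,\tau')=\frac1{2\pi}K_0(ks).\tag{9}$$

We include $g=\infty$, i.e., $R=1$. Then $A^B=\mathcal K$, which is the operator obtained by imposing $\varphi=0$ on the mirror with a Lagrange multiplier [7].

**Fermi mirror.** For a Dirac field of mass $\mu$ we take

$$S_{\rm int}=-g\int d\tau\,\bar\psi\psi,\qquad R=\frac{g^2}{(1+g^2/4)^2},\qquad0<g<2.\tag{10}$$

The field on the mirror is the half-sum of its two limits. The massless reflection amplitude is then $-ig/(1+g^2/4)$. In the chiral basis $\bar\psi=\psi^+\sigma_1$, and the propagator is the matrix $\left(\begin{smallmatrix}2i\partial_u&\mu\\ \mu&2i\partial_v\end{smallmatrix}\right)$ applied to $iK_0(ks)/2\pi$. Passing to the comoving frame with $\operatorname{diag}(\sqrt{\dot u},\sqrt{\dot v})$, we obtain the determinant of

$$A^F=M+\frac{\sigma_1}{g},\qquad M=\frac1{2\pi}\begin{pmatrix}\sqrt{\dot u\dot u'}\,\Phi(ks)/\Delta u&\sqrt{\dot u\dot v'}\,kK_0(ks)\\ \sqrt{\dot v\dot u'}\,kK_0(ks)&\sqrt{\dot v\dot v'}\,\Phi(ks)/\Delta v\end{pmatrix}.\tag{11}$$

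The diagonal entries are principal values.

For uniform motion these operators multiply $e^{-i\omega\tau}$ by

$$A_0^B=\frac1{2E}+\frac{i}{g\omega},\qquad A_0^F=\frac{k\sigma_1+i\omega}{2E}+\frac{\sigma_1}g,\qquad E=\sqrt{k^2+\omega^2}.\tag{12}$$

Subtracting the action of uniform motion at equal proper time, as in (1), we have

$$\Delta W^{B,F}=\pm\frac i2\ln D(k),\qquad D=\det(1+A_0^{-1}V),\qquad V=A-A_0.\tag{13}$$

This is the usual determinant form of the in-out action [4], and we take it as the definition. The factor $1/2$ refers it to one real field component on both sides of the mirror. This matches the normalization of Ref. 3, where a complex field is counted on one side.

Two inequalities follow from the timelike character of the trajectory. Let $t_\chi$ be the time in the frame with rapidity $\chi$, so that $c_\chi\equiv\dot t_\chi=\cosh(\eta-\chi)$. Since $2K_0(z)=\int d\chi\,e^{-z\cosh\chi}$,

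$$\mathcal K_k=\frac1{4\pi}\int d\chi\,e^{-k|t_\chi-t'_\chi|}=\frac k{2\pi}\int d\chi\,\big(-\partial_\tau c_\chi^{-1}\partial_\tau+k^2c_\chi\big)^{-1}.\tag{14}$$

The Fourier transform of $e^{-k|t|}$ satisfies

$$\operatorname{Re}\frac{2k}{k^2+\omega^2}\ge\cos\phi\,\frac{2|k|}{|k|^2+\omega^2}.$$

Also, $c_\chi/\cosh\chi$ lies between $e^{-\eta_*}$ and $e^{\eta_*}$. For $k>0$ the differential operator in (14) is therefore at most $e^{\eta_*}$ times its value for $\eta=0$. In the sense of quadratic forms this gives

$$\operatorname{Re}\mathcal K_k\ \ge\ \cos\phi\;\mathcal K_{|k|}\ \ge\ \frac{e^{-\eta_*}\cos\phi}{2\sqrt{|k|^2+\omega^2}}.\tag{15}$$

In the Fermi case let $k>0$ and introduce the spinors

$$\xi^\pm_\chi(\tau)=\begin{pmatrix}e^{\chi/2}\sqrt{\dot u}\\ \mp i\,e^{-\chi/2}\sqrt{\dot v}\end{pmatrix}\exp\Big[\pm\frac{ik}2\big(e^\chi u-e^{-\chi}v\big)\Big].$$

For $z>0$ we have $\int d\chi\,e^{iz\sinh\chi}=2K_0(z)$ and $\int d\chi\,e^{\pm\chi+iz\sinh\chi}=\pm2iK_1(z)$. The contact terms follow from $\int_0^\infty dp\,e^{ip\Delta u}=\pi\delta(\Delta u)+i/\Delta u$. Hence

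$$\frac k{4\pi}\int d\chi\,\xi_\chi^\pm(\tau)\,\xi_\chi^\pm(\tau')^+=\tfrac12\delta(\Delta\tau)\pm i\sigma_3M.$$

The left-hand side is a nonnegative operator for either sign, so

$$\|M\|\le\tfrac12\qquad(k>0).\tag{16}$$

## 3. CONTRIBUTIONS OF DIFFERENT PROPER-TIME SCALES

For a given shape of the trajectory, $D$ depends only on $k/\kappa$. We choose units in which $1/2\le|k|\le2$, and call $\epsilon$ the value of $\kappa^{-1}$ in these units. As $\epsilon\to0$ the trajectory tends to the broken line $\eta=(\theta/2)\operatorname{sgn}\tau$. Quantities belonging to this line carry the superscript $c$.

Set $\Omega=\sqrt{1+\omega^2}$, with $d=1/2$ for bosons and $d=0$ for fermions. The precise meaning of (13) is

$$D=\det(1+Z),\qquad Z=\mathcal BX,\qquad X=\Omega^dV\Omega^d,\qquad\mathcal B=\Omega^{-2d}A_0^{-1}.\tag{17}$$

Below, $\|\cdot\|_1$ is the trace norm [13]. The letter $C$ denotes constants that are independent of $\epsilon$ and of the scale $\ell$, and are bounded by a fixed power of $1/\cos\phi$. From (12),

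$$\|\mathcal B\|+\|\Omega\,\partial_k\mathcal B\|\le C.\tag{18}$$

For bosons this uses (15) at $\eta=0$. For fermions it uses $\operatorname{Re}[(k\pm i\omega)/E]>0$.

With a smooth dyadic partition of unity, write $V=\sum_\ell V_\ell$. Here $\ell$ runs over the powers of two, and $V_\ell$ is supported in the shell $\ell/2\le\sqrt{\tau^2+\tau'^2}\le2\ell$. For $\epsilon>0$ we merge all shells with $\ell\le\epsilon$ into the largest of them and call it the core.

Let $\gamma=\delta/7$, $0\le\epsilon\le1$ and $|p|,|p'|\le1/4$. We shall prove

$$\|\Omega^pX_\ell\Omega^{p'}\|_1\le Cw_\ell,\qquad\|\Omega^p\,\partial_kX_\ell\,\Omega^{p'}\|_1\le Cw_\ell\min(1,\ell^{1/2}),\tag{19}$$

where $w_\ell=\ell^{-p-p'}$ for $\ell\le1$ and $w_\ell=\ell^{-\gamma}$ for $\ell\ge1$. We shall also prove that both bounds hold for $X_\ell-X^c_\ell$ with the additional factor

$$\min\big(1,(\epsilon/\ell)^\gamma\big).\tag{20}$$

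The method is to expand each kernel in products $f(\tau)f'(\tau')$. If $f$ is supported in an interval of length $O(h)$ with $h\le1$, rescaling gives

$$\|\Omega^{d+p}f\|\le Ch^{1/2-d-p}\,\|f(h\,\cdot)\|_{H^{d+1/4}},\tag{21}$$

where $H^r$ is the Sobolev space. For $d+p<0$ one uses $\Omega^{d+p}\le|\omega|^{d+p}$, which is square integrable near zero.

Divide each shell smoothly into a far part, $|\Delta\tau|\ge\ell/8$, and a near part, $|\Delta\tau|\le\ell/4$. The core counts as a near part.

**Far parts.** Here $\Delta\tau$, $\Delta u$ and $\Delta v$ have the same sign and are of order $\ell$. Each entry of the kernel consists of at most two terms of the form

$$\ell^{2d-1}\,m(\tau)\,F(\mathbf y,\mathbf y')\,m'(\tau'),\qquad\mathbf y=(\tau,u,v)/\ell.$$

The factors $m,m'$ are $1$ for bosons, and $1$, $\sqrt{\dot u}$ or $\sqrt{\dot v}$ for fermions. After multiplication by a fixed cutoff, $F$ is a smooth compactly supported function of six variables. It is the same for all $\epsilon$.

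For $\ell\le1$ the derivatives of $F$ of any given order are bounded. In the Bose case this is because $\ln\ell$ cancels in $K_0(ks)-K_0(k|\Delta\tau|)$. The derivatives of $\partial_kF$ are $O(\ell^{1/2})$, as the series for $K_0$ and $\Phi$ show. For $\ell\ge1$ all these derivatives are bounded by a power of $\ell$ times $e^{-c\ell\cos\phi}$, with $c>0$.

Expand $F$ in a Fourier series. Its coefficients decrease faster than any power of the index. Each term is a product of two functions of the type

$$f_{\mathbf n}(\tau)=f_0(\tau/\ell)\,m(\tau)\,e^{i\mathbf n\cdot\mathbf y(\tau)},$$

where $f_0$ is a fixed cutoff. As a function of $\tau/\ell$, $f_{\mathbf n}$ is Lipschitz for bosons and has bounded variation for fermions. In both cases its $H^{d+3/8}$ norm is at most $C(1+|\mathbf n|)$. Now (21) gives (19) for $\ell\le1$. For $\ell\ge1$ the exponential gives decay faster than any power of $\ell$.

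By (7), $|\eta-\eta^c|\le C(\epsilon/|\tau|)^\delta$. In the variable $\tau/\ell$, the $L^2$ norm of $f_{\mathbf n}-f^c_{\mathbf n}$ is therefore at most $C(1+|\mathbf n|)(\epsilon/\ell)^\delta$. Interpolation with $H^{d+3/8}$ bounds its $H^{d+1/4}$ norm by $C(1+|\mathbf n|)(\epsilon/\ell)^{\delta/7}$. This gives (20).

**Near parts.** Outside the core, $\tau$ and $\tau'$ have the same sign and are of order $\ell$, so $V^c=0$. On every near part $|d^j\eta/d\tau^j|\le C\rho\,\ell^{-j}$, where $\rho=(\epsilon/\ell)^\delta$. The ratios

$$\frac{s}{|\Delta\tau|},\qquad\frac{\sqrt{\dot u\dot u'}\,\Delta\tau}{\Delta u},\qquad\frac{\sqrt{\dot v\dot v'}\,\Delta\tau}{\Delta v}$$

are smooth, symmetric in $\tau,\tau'$, and equal to one on the diagonal. Each thus has the form $1+\rho(\Delta\tau/\ell)^2q$, where $q$ has bounded derivatives in $\tau/\ell$ and $\tau'/\ell$. Similarly, $\sqrt{\dot u\dot v'}$ and $\sqrt{\dot v\dot u'}$ have the form $1+\rho(\Delta\tau/\ell)q$.

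Cut the near part smoothly into squares of side $h=\min(\ell,1)$. There are $O(\ell/h)$ squares at distance about $jh$ from the diagonal. On each of them the kernel is

$$\rho\,h^{2d-1}(h/\ell)^{2d+1}\,Y(\tau/h,\tau'/h),\qquad\|Y\|_{H^{2d+5/4}}\le C(1+j)^{-2}.$$

Indeed, the strongest singularity of $Y$ is $\Delta\tau^4\ln|\Delta\tau|$ for bosons and $\Delta\tau\ln|\Delta\tau|$ for fermions, and these belong locally to the stated spaces. The decay in $j$ comes from the Macdonald functions. For $\ell\le1$, differentiation in $k$ again gains at least $\ell^{1/2}$.

Expand $Y$ in a Fourier series in its first argument, with coefficients $Y_n$. The Cauchy–Schwarz inequality gives

$$\sum_n(1+|n|)^{d+1/4}\|Y_n\|_{H^{d+1/4}}\le C\|Y\|_{H^{2d+5/4}}.$$

By (21), the whole near part contributes at most

$$C\rho\,(h/\ell)^{2d}\,h^{-p-p'}\tag{22}$$

to the first norm in (19). Its contribution to the second has the additional factor $\min(1,\ell^{1/2})$. The factor $\rho$ supplies (20). This completes the proof of (19) and (20).

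For $\epsilon>0$ the sum over $\ell$ converges in trace norm. Thus $D$ is an ordinary Fredholm determinant, analytic in $k$.

Let $P_m$ project on $2^m\le\Omega<2^{m+1}$. Choosing $p,p'=\pm1/4$ optimally for each shell, we obtain

$$\sum_\ell\|P_mX_\ell P_{m'}\|_1\le C\,2^{-|m-m'|/5}.\tag{23}$$

By the Schur test, $\Omega^pX\Omega^{-p}$ is then bounded uniformly in $0\le\epsilon\le1$ and is norm-continuous in $p$ for $|p|\le1/6$. Summing (19) and (20) and using (18), we also find for fixed $0<p<\gamma$

$$\|\Omega^p\partial_kZ\|_1\le C,\qquad\|\partial_k(Z-Z^c)\|_1\le C\epsilon^\gamma,\qquad\|(Z-Z^c)\Omega^{-p}\|\le C\epsilon^p.\tag{24}$$

## 4. REAL PART OF $\Delta W$ AND EXACT DISPERSION RELATIONS

Let $A_t=A_0+tV$ with $0\le t\le1$. In the Bose case $\Omega^dA_t\Omega^d$ is the sum of a skew-adjoint operator and a bounded one. By (15), the real part of the latter is at least a positive constant times $\cos\phi$. In the Fermi case, for $k>0$, (16) gives $\|A_t^{-1}\|\le(1/g-1/2)^{-1}$. Both inequalities pass to the broken line, because $X\to X^c$ weakly. Therefore

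$$(1+tZ)^{-1}=1-t\,(\Omega^dA_t\Omega^d)^{-1}X,\qquad\|(1+tZ)^{-1}\|\le C.\tag{25}$$

This holds for $\operatorname{Re}k>0$ in the Bose case and for $k>0$ in the Fermi case. For $k>0$ the kernels are real and $\det(1+tZ)$ never vanishes, so $D>0$. We take $\ln D$ real there.

Put $k=1$, $G=(1+Z)^{-1}$ and $T_\epsilon=\operatorname{Tr}(G\,\partial_kZ)$. In the original units $T_\epsilon$ is $k\,d\ln D/dk$ at $k=\epsilon\kappa$. Let $T^c$ be the same trace for the broken line. Then

$$T_\epsilon-T^c=\operatorname{Tr}\big[G\,\partial_k(Z-Z^c)\big]-\operatorname{Tr}\big[G\,(Z-Z^c)\Omega^{-p}\cdot\Omega^pG^c\Omega^{-p}\cdot\Omega^p\partial_kZ^c\big].\tag{26}$$

The operator $1+\Omega^pZ^c\Omega^{-p}$ is invertible at $p=0$ and norm-continuous in $p$. Its inverse $\Omega^pG^c\Omega^{-p}$ is therefore bounded for small $p>0$. By (24), $T_\epsilon-T^c=O(\epsilon^p)$. Integration gives, in the original units,

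$$\ln D(k)=T^c\ln\frac k\kappa+c_0+o(1),\qquad k\to+0,\tag{27}$$

with real $T^c$ and $c_0$.

To continue (27) to complex $k$, take $1/2<|\zeta|<2$ and $\operatorname{Re}\zeta>0$. Then

$$\frac{D(\epsilon\kappa\zeta)}{D(\epsilon\kappa)}=\det\big[1+G\,(Z_{k=\zeta}-Z_{k=1})\big].$$

By (24), (25) and $|\det(1+Y)|\le\exp\|Y\|_1$, these analytic functions are locally bounded uniformly in $\epsilon$. For positive $\zeta$ they tend to $\zeta^{T^c}$. Vitali's theorem extends this convergence to all such $\zeta$, locally uniformly. Hence, in any closed sector of $\operatorname{Re}k>0$, the function $D$ has no zeros near the origin and (27) holds uniformly.

Substituting $\ln k=\ln\mu+i\pi/2$ in (13) and (27), we obtain (2) with

$$a=\mp\tfrac14T^c,\qquad b=\pm\tfrac12c_0.\tag{28}$$

All dependence on the shape of the trajectory, other than through $\theta$, is contained in the real constant $c_0$. It therefore enters only the imaginary part of the action.

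In the Bose case we can reach real $\mu$. By (25), $D$ has no zeros for $\operatorname{Re}k>0$. By (24) and (25), the remainder in (27) at $k=\epsilon\kappa\zeta$ is bounded by a constant times $(\cos\phi)^{-N}$, for some $N$ independent of $\epsilon$. Its primitive of order $N+2$ in $\zeta$, taken from $\zeta=1$, is then continuous up to the imaginary axis and tends to zero there. So the boundary values exist as distributions [14], and those of the remainder tend to zero. Explicitly, for any smooth real $f$ with compact support in $(0,\infty)$ and unit integral,

$$\lim_{\mu\to+0}\int dx\,f(x)\operatorname{Re}\Delta W^B(x\mu-i0)=\pi a.\tag{29}$$

The imaginary part of (2) holds in the same sense.

The far-part estimate and (22) also apply when $\epsilon\ge1$. For $d=1/2$ they give $\|X\|_1\le C/\epsilon$. Then (25) remains valid, and $|\Delta W^B|\le C\kappa/|\mu|$ at large $\mu$. Thus $\Delta W^B$ is analytic in the lower half-plane, decreases at infinity, and grows at most logarithmically at zero. Since $\ln D$ is real for $k>0$, it also obeys $\Delta W^B(-\mu^*)=-\Delta W^B(\mu)^*$. Cauchy's formula gives

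$$\Delta W^B(\mu)=\frac{2i}\pi\int_0^\infty\frac{dx\,x\operatorname{Re}\Delta W^B(x)}{x^2-\mu^2}=-\frac{2\mu}\pi\int_0^\infty\frac{dx\,\operatorname{Im}\Delta W^B(x)}{x^2-\mu^2},\qquad\operatorname{Im}\mu<0,\tag{30}$$

with the boundary values understood as above. Ref. 3 obtained these relations for the one-pair action from the properties of $\Delta_f$. Here they hold with all interference included.

## 5. CALCULATION OF THE INFRARED COEFFICIENT

In this section the trajectory is the broken line. We first express $T^c$ through the massless operator, by an argument of the Szegő type.

By (25), $T(t)=\operatorname{Tr}[(1+tZ)^{-1}t\,\partial_kZ]$ is analytic near the segment $0\le t\le1$. Its Taylor coefficients are $(-1)^{j-1}T_j$, where $T_j=\operatorname{Tr}(Z^{j-1}\partial_kZ)$ at $k=1$.

Let $Q_\Lambda$ project on $|\omega|<\Lambda$, and put $F_j=\operatorname{Tr}(Q_\Lambda Z^j)$. This is finite by (19). Replacing $\Omega$ by $\sqrt{k^2+\omega^2}$ only conjugates $Z$ by a bounded invertible function of $\omega$, so it leaves $F_j$ unchanged. After this replacement $Z$ is defined for all $k>0$, and dilations carry these operators into one another. Hence $F_j=F_j(\Lambda/k)$. Since $\partial_kZ$ is of trace class,

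$$-\Lambda F_j'(\Lambda)=\partial_kF_j\big|_{k=1}\to jT_j,\qquad F_j(\Lambda)-F_j(\Lambda/2)\to-jT_j\ln2\qquad(\Lambda\to\infty).$$

The last difference is also the trace of $Z^j$ over the octave $1/2<|\omega|<1$ at $k=1/\Lambda$. As $k\to0$, the contribution of each fixed shell between two fixed octaves tends in trace norm to its massless value. This follows from the Fourier expansion in Sec. 3. The sums over shells and intermediate octaves are dominated, uniformly in $k$, by the geometric bounds leading to (23). We may therefore set $k=0$.

The massless operator commutes with dilations. The Mellin transformation turns it into multiplication by a matrix $z(\nu)$, and the trace of its $j$th power over an octave is $\ln2\int\operatorname{tr}z^j\,d\nu/2\pi$. Summing the Taylor series, we find for small $t$

$$T(t)=-\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,\ln\det\big[1+t\,z(\nu)\big].\tag{31}$$

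We shall see that $z$ is bounded and decreases exponentially, and that the determinant is positive for $0\le t\le1$. So (31) extends by analyticity to $T(1)=T^c$.

**Bose mirror.** The massless kernel $V$ vanishes for $\tau\tau'>0$. For $\tau\tau'<0$, with $y=\ln|\tau/\tau'|$,

$$V=-\frac1{4\pi}\ln\frac{\cosh y+\cosh\theta}{\cosh y+1},\qquad\int dy\,e^{i\nu y}\,V=\frac{\cos\nu\theta-1}{2\nu\sinh\pi\nu}.$$

Thus $V$ takes the even and odd continuations of $|\tau|^{i\nu-1}$ into those of $|\tau|^{i\nu}$, with plus and minus this factor. The operator $2|\omega|$ takes them back, with the factors $2\nu\tanh(\pi\nu/2)$ and $2\nu\coth(\pi\nu/2)$. The eigenvalues of $2|\omega|V$ are therefore

$$x_+=\frac{\cos\nu\theta-1}{\cosh\pi\nu+1},\qquad x_-=\frac{1-\cos\nu\theta}{\cosh\pi\nu-1}.$$

At $k=0$ we have $A_0^{-1}=2|\omega|\,R\,(1-2ig^{-1}\operatorname{sgn}\omega)$. The operator $\operatorname{sgn}\omega$ interchanges the parities and has square one. The matrix $R(1-2ig^{-1}\operatorname{sgn}\omega)$ thus has diagonal entries $R$ and determinant $R$. It follows that

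$$\det(1+tz)=1-R+R(1+tx_+)(1+tx_-)>0,\qquad\det(1+z)=1+R\,\frac{\sin^2\nu\theta}{\sinh^2\pi\nu}.\tag{32}$$

**Fermi mirror.** At $k=0$ the matrix $M$ is diagonal. Apply its entries to $|\tau|^{i\nu-1/2}$ on the two half-lines, and use

$$\text{p.v.}\!\int\frac{e^{-i\nu y}\,dy}{2\sinh(y/2)}=-i\pi\tanh\pi\nu,\qquad\int\frac{e^{-i\nu y}\,dy}{2\cosh(y/2)}=\frac\pi{\cosh\pi\nu}.$$

The operators $2iM_{11}$ and $2iM_{22}$ become $N(\theta)$ and $N(-\theta)$, where

$$N(\theta)=\frac1{\cosh\pi\nu}\begin{pmatrix}\sinh\pi\nu&ie^{-i\nu\theta}\\-ie^{i\nu\theta}&-\sinh\pi\nu\end{pmatrix},\qquad N^2=1.$$

With $N_t(\theta)=(1-t)N(0)+tN(\theta)$ and $\lambda=g^2/4<1$, we obtain

$$\det(1+tz)=\frac{\det[1+\lambda N_t(\theta)N_t(-\theta)]}{(1+\lambda)^2}.$$

The matrices $N_t$ are Hermitian contractions, so this expression is real and positive. At $t=1$ its numerator is $1+\lambda^2+\lambda(2-4\sin^2\nu\theta/\cosh^2\pi\nu)$. Since $R=4\lambda/(1+\lambda)^2$,

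$$\det(1+z)=1-R\,\frac{\sin^2\nu\theta}{\cosh^2\pi\nu}.\tag{33}$$

Equations (28) and (31)–(33) prove (4).

At $R=1$ the arguments of the logarithms in (4) are $(\cosh2\pi\nu\mp\cos2\nu\theta)/(\cosh2\pi\nu\mp1)$. We use the series

$$\ln(2\cosh x\mp2\cos y)=x-2\sum_{j\ge1}\frac{(\pm1)^j}{j}\,e^{-jx}\cos jy.$$

Termwise integration gives

$$a^B_{R=1}=\frac1{24}\,\frac{\theta^2}{\pi^2+\theta^2},\qquad\lim_{R\to1}a_R^F=\frac1{48}\,\frac{\theta^2}{\pi^2+\theta^2},\tag{34}$$

and hence (5).

## 6. WEAKLY REFLECTING MIRROR AND A CHARGE OF ARBITRARY MAGNITUDE

Fix $\mu$ with $\operatorname{Im}\mu<0$. Let $L=\partial_\tau\mathcal K$ for bosons and $L=\sigma_1M$ for fermions, and let $L_0$ be the same operator for uniform motion. By Sec. 3, after conjugation by $\Omega^d$ both operators are bounded and their difference is of trace class. For small $g$, therefore,

$$\ln D=g\operatorname{Tr}(L-L_0)-\frac{g^2}2\operatorname{Tr}(L^2-L_0^2)+O(g^3).\tag{35}$$

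The kernel of $L-L_0$ is continuous and vanishes on the diagonal, so the first term is zero. The second is an absolutely convergent double integral. Introduce

$$\Psi(z)=z^2\big[K_1^2(z)-K_0^2(z)\big].$$

For fermions, (11) and $\dot u\dot v=1$ give directly

$$\operatorname{Tr}(L^2-L_0^2)=-\frac1{2\pi^2}\iint d\tau\,d\tau'\,\frac{\Psi(ks)}{s^2}\Big|_0^F.\tag{36}$$

For bosons the integrand is $\partial_\tau\mathcal K\,\partial_{\tau'}\mathcal K=\Phi^2(ks)\,\partial_\tau\ln s\;\partial_{\tau'}\ln s/4\pi^2$. Define $U(s^2)$ by $U'=\Psi(ks)/s^2$ and $U(\infty)=0$. The recurrence relations for $K_0$ and $K_1$ give $U''=-\Phi^2(ks)/s^4$. Since $\partial_\tau\partial_{\tau'}s^2=2\dot x_\alpha\dot x'^\alpha$,

$$\partial_\tau\partial_{\tau'}U=2\dot x_\alpha\dot x'^\alpha\,\frac{\Psi(ks)}{s^2}-4\Phi^2(ks)\,\partial_\tau\ln s\;\partial_{\tau'}\ln s.$$

The difference $U(s^2)-U(\Delta\tau^2)$ is twice continuously differentiable across the diagonal and decays exponentially in $|\Delta\tau|$. After the subtraction, the left-hand side thus integrates to zero, and

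$$\operatorname{Tr}(L^2-L_0^2)=\frac1{8\pi^2}\iint d\tau\,d\tau'\,\dot x_\alpha\dot x'^\alpha\,\frac{\Psi(ks)}{s^2}\Big|_0^F.\tag{37}$$

For small $g$, we have $R\approx g^2/4$ for bosons and $R\approx g^2$ for fermions. Both cases combine into

$$\Delta W^{B,F}=\frac R2\iint d\tau\,d\tau'\,\{\dot x_\alpha\dot x'^\alpha,\,1\}\,\frac{-i\,\Psi(ks)}{4\pi^2s^2}\Big|_0^F+O(R^{3/2}).\tag{38}$$

Nicholson's formula [15] states that $K_j^2(z)=2\int_0^\infty dy\,K_0(2z\cosh y)\cosh2jy$. Together with $\Phi'(z)=-zK_0(z)$ and one integration by parts, it gives

$$\Psi(z)=4z^2\int_0^\infty dy\,K_0(2z\cosh y)\sinh^2y=\int_0^\infty\frac{dy}{\cosh^2y}\,\Phi(2z\cosh y).\tag{39}$$

But $-i\Phi(i\mu s)/4\pi^2s^2$ is exactly the four-dimensional causal function $\Delta_f(z,\mu)$. The actions of independent components add. Taking $n$ components, with $n$ even and $R=e^2/n$, we obtain (6) with an error $O(n^{-1/2})$.

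This also provides an independent check of Sec. 5. The integrals

$$\int_0^\infty\frac{\sin^2\nu\theta}{\sinh^2\pi\nu}\,d\nu=\frac{\theta\coth\theta-1}{2\pi},\qquad\int_0^\infty\frac{\sin^2\nu\theta}{\cosh^2\pi\nu}\,d\nu=\frac1{2\pi}\Big(1-\frac\theta{\sinh\theta}\Big)$$

show that the terms of first order in $R$ in (4) are $R$ times the coefficients (3).

## 7. DISCUSSION AND PHYSICAL CONSEQUENCES

Equation (6) derives the proper-time representation of Ref. 3, with its real part, from a local two-dimensional theory. It confirms the picture given there, in which the self-interaction is carried by pairs of every mass. The quantity $2\mu\cosh y$ is the mass of a pair whose members have rapidities $\pm y$. The sharp lower bound on the pair mass used in Ref. 3 is replaced by a smooth threshold.

At any fixed $R>0$ the interference of pairs destroys the coincidence with the charge. As $\theta\to0$, the ratios $a_R^{B,F}/a^{B,F}$ tend to $R$. For every $\theta\neq0$, however, (4) gives

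$$a_R^B<R\,a^B,\qquad a_R^F>R\,a^F.\tag{40}$$

So no constant $e^2$ can equate the two amplitudes. For the ideal Bose mirror the difference already appears in order $\theta^4$. The equality of mean spectra at $e^2=\hbar c$ [1,2] is unaffected. The full amplitudes agree in the limit (6), where $e^2=nR$ is a free parameter, so they do not single out a value of the charge.

The interference matters most at large $\theta$. The mean of $\ln(1+q\sin^2x)$ over a period is $2\ln[(1+\sqrt{1+q})/2]$. Using this in (4), differentiating in $R$ and integrating over $\nu$, we find at $\theta=\infty$

$$R\,\frac{\partial a_R^B}{\partial R}=\frac{\ln(1+\sqrt R)}{4\pi^2},\qquad R\,\frac{\partial a_R^F}{\partial R}=-\frac{\ln(1-R)}{8\pi^2}.$$

In terms of the dilogarithm,

$$a_R^B(\infty)=-\frac{\operatorname{Li}_2(-\sqrt R)}{2\pi^2},\qquad a_R^F(\infty)=\frac{\operatorname{Li}_2(R)}{8\pi^2}.\tag{41}$$

For an electric charge, $\operatorname{Re}\Delta W_1$ grows as $e^2|\theta|/8\pi$, and this growth is the classical mass shift under uniform acceleration [3,5]. For the mirror, with $\mu\to0$ taken first, the phase stays bounded. It never exceeds $\pi/24$ for the ideal Bose mirror. A constant mass shift is thus a property of the one-pair approximation and of the limit (6). If the initial and final velocities coincide, the phase tends to zero with $\mu$, however many pairs are created.

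Three questions are not settled here. We have not proved that the limits $R\to1$ and $\mu\to0$ commute for fermions. For real $\mu$ we have established (2) only for bosons, and in the averaged sense (29). Finally, we have not separated the phase into the contributions of the two sides of the mirror.

## REFERENCES

1. A. I. Nikishov and V. I. Ritus, JETP **81**, 615 (1995).
2. V. I. Ritus, arXiv:hep-th/9903083.
3. V. I. Ritus, *Common vacuum conservation amplitude in the theory of the radiation of mirrors in two-dimensional space-time and of charges in four-dimensional space-time*, arXiv:hep-th/9912004.
4. B. S. DeWitt, Phys. Rep. **19**, 295 (1975).
5. V. I. Ritus, arXiv:hep-th/0309181; arXiv:hep-th/0509209; Usp. Fiz. Nauk **183**, 591 (2013).
6. E. Ievlev, M. R. R. Good, and P. C. W. Davies, arXiv:2405.06086; M. R. R. Good, E. Ievlev, and Y. Zholdasbay, arXiv:2611.35394.
7. R. Golestanian and M. Kardar, Phys. Rev. Lett. **78**, 3421 (1997); C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli, arXiv:0705.2960.
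8. L. A. Takhtajan and L.-P. Teo, Mem. Amer. Math. Soc. **183**, No. 861 (2006); C. J. Fewster and S. Hollands, Lett. Math. Phys. **109**, 747 (2019); A. Alekseev, S. Shatashvili, and L. Takhtajan, *Berezin quantization, conformal welding and the Bott–Virasoro cocycle*.
9. M. Kac, Amer. Math. Monthly **73**, No. 4, Part II, 1 (1966); J. L. Cardy and I. Peschel, Nucl. Phys. B **300**, 377 (1988).
10. G. Cuomo, Y.-C. He, and Z. Komargodski, arXiv:2406.10186; G. Cuomo, S. Giombi, and L. Tizzano, arXiv:2608.03704.
11. S. A. Ellingsen, I. Brevik, and K. A. Milton, arXiv:0905.2088; K. A. Milton, J. Wagner, and K. Kirsten, arXiv:0911.1123.
12. C. G. Callan and D. Freed, Nucl. Phys. B **374**, 543 (1992); C. Bachas, J. de Boer, R. Dijkgraaf, and H. Ooguri, arXiv:hep-th/0111210.
13. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
14. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 3.1.
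15. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), Sec. 13.72.
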